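\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Claim}[equation]{Claim}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The BCCD soliton by the maximum principle]{The Bamler-Cifarelli-Conlon-Deruelle soliton by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the one-point blowup of $\IC\times\IP^1$ carries a unique complete shrinking gradient K\"ahler-Ricci soliton with bounded scalar curvature, and that this soliton is a blowup limit of a compact K\"ahler-Ricci flow. The main step compares the flow, by the scalar maximum principle, with the Guillemin metric of its moving moment polygon.
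\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Shrinking solitons model the Type I singularities of the Ricci flow. On K\"ahler surfaces, the last one to be discovered lives on the blowup of $\IC\times\IP^1$ at a point. Cifarelli, Conlon, and Deruelle \cite{CCD} predicted it and proved its uniqueness. Together with Bamler \cite{BCCD}, they then obtained it as a blowup limit of a collapsing toric K\"ahler-Ricci flow. The hard part of their argument is the Type I curvature bound. It is proved by contradiction, using Bamler's theory of singular limits of Ricci flows \cite{Bam}, an exclusion of orbifold points, deformations of $J$-holomorphic curves, and the classification results of \cite{CCD,CDS}.

Parts of this theorem now have other proofs. Wang and Zhu \cite{WZ} construct toric shrinkers, this one included, as limits of singular solitons on a compactification, and they report an overlapping result of Collins, Huang, Tong, and Xu. Related constructions for orbifold surfaces, by compact exhaustion and by the real Monge-Amp\`ere equation, appear in \cite{Orb1,Orb2}. The resulting smooth surfaces have bounded curvature by a theorem of Li and Wang \cite{LW}. These elliptic constructions do not exhibit the soliton as a singularity model. On the parabolic side, every collapsing flow on a compact K\"ahler surface is now known to be of Type I \cite{CCHZ,XZ}, again by way of \cite{Bam} and an analysis of orbifold limits. For the scalar curvature alone, Jian and Song \cite{JS} prove a Type I bound in all dimensions.

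Here we keep the compact surface and the blowup strategy of \cite{BCCD}, but we start the flow at the Guillemin metric and estimate it directly. The moment polygon moves in an explicit way, and four applications of the scalar maximum principle show that the flow stays comparable to the Guillemin metric of the current polygon. This one comparison gives the Type I bound, the complex structure of the limit, and its completeness. Existence, bounded curvature, and the blowup statement therefore come together. The construction involves no singular spaces, no classification of solitons, and no existence theorem for an elliptic Monge-Amp\`ere equation. Unlike \cite{BCCD,CCHZ,XZ}, we treat only one initial metric, which is all that the theorem requires.

\subsection{Main results}
A \emph{complete shrinking gradient K\"ahler-Ricci soliton} is a complete K\"ahler manifold $(M,g)$ with a vector field $X=\nabla f$ such that
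\begin{equation}\label{soliton}
\Ric_g+\nabla^2f=g.
\end{equation}
The equation makes $\nabla^2f$ Hermitian, so $X$ is automatically real holomorphic. We write the K\"ahler-Ricci flow as $\p_tg=-\Ric_g$. Let $x$ be a fixed point of the standard action of the real torus $T^2$ on $\IC\times\IP^1$.

\begin{mtheorem}[Existence and uniqueness \cite{BCCD}]\label{main}
The surface $M=\Bl_x(\IC\times\IP^1)$ admits a complete shrinking gradient K\"ahler-Ricci soliton with bounded scalar curvature, and any two such solitons differ by an automorphism of $M$. The soliton can be taken to be $T^2$-invariant, and it is a parabolic blowup limit of a Type I K\"ahler-Ricci flow on $N=\Bl_x(\IP^1\times\IP^1)$.
\end{mtheorem}

The proof rests on the following observation. The edges of the moment pentagon of $N$ are level sets of three linear functions with $y_1+y_2+y_3=0$. The Hessian of the symplectic potential can therefore be written uniquely as
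\[
\alpha_1\,dy_1^2+\alpha_2\,dy_2^2+\alpha_3\,dy_3^2 .
\]
For the Guillemin metric, $1/\alpha_j$ is the profile of a round sphere or of a flat plane. These profiles solve the Ricci flow in one complex dimension, and they serve as upper barriers for the lengths of the Killing fields (Lemma~\ref{upper}). The key point is that \emph{the flow preserves the inequalities $\alpha_j\ge0$} (Lemma~\ref{sign}). A torus orbit can thus degenerate only if one of three specified circles becomes short, and an explicit barrier rules this out (Lemma~\ref{lower}). A refinement near the edges (Lemma~\ref{edge}) yields holomorphic charts at the Type I scale in which the metric is uniformly Euclidean (Lemma~\ref{charts}). Standard interior estimates then give the Type I bound and the convergence (Lemmas~\ref{typeI} and~\ref{limit}).

Earlier uses of symmetry and the maximum principle in this spirit include Song's Type I theorem for $U(n)$-invariant flows \cite{Song} and the work of Lott and Sesum \cite{LS} on three-dimensional flows with torus symmetry. We claim no novelty for uniqueness. For completeness, Lemma~\ref{unique} gives a condensed version of the argument of \cite{CCD,Cif}, with the last step taken from \cite{CEK}.

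\section{Proof of Theorem \ref{main}}

Let $z_1,z_2$ be the standard coordinates on $\IP^1\times\IP^1$. We may take $x=(0,0)$, so that $M=N\setminus\{z_1=\infty\}$. Let $E$ be the exceptional curve. For $t\in[0,1)$ put $\tau=1-t$, and let $\LL$ be the set of the five \emph{edge functions}
\[
\tau+y_1,\qquad \tau+y_1+y_2,\qquad \tau+y_2,\qquad \tau+1-y_1,\qquad \tau-y_2 .
\]
They cut out a pentagon $P_t=\{y\in\IR^2:\ell\ge0\text{ for all }\ell\in\LL\}$, whose edges we have listed in cyclic order and whose toric surface is $N$. The second edge corresponds to $E$ and the fourth to $\{z_1=\infty\}$.

On the open orbit $(\IC^*)^2$ set $\xi_j=\log|z_j|^2$. Any two non-parallel edge functions $s_1,s_2$ are affine coordinates on $\IR^2$ whose coordinate vectors $e_1,e_2$ form a basis of $\mathbb Z^2$. The monomials $\zeta_j=z^{e_j}$ identify the complement $U\subset N$ of the other three toric divisors with $\IC^2$ if the two edges meet, and with $\IC^2\setminus\{0\}$ if they do not. We call $(U,\zeta)$ the \emph{chart of $(s_1,s_2)$}.

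Let $u_0(\xi)$ be the Legendre transform of $\sum_{\ell\in\LL}\ell\log\ell$ on $P_0$. By Guillemin \cite{Gui}, $i\p\bar\p u_0$ extends to a $T^2$-invariant K\"ahler form $\omega(0)$ on $N$. Let $g(t)$, with K\"ahler form $\omega(t)$, be the K\"ahler-Ricci flow starting there. It is $T^2$-invariant, and it exists as long as $[\omega(0)]-2\pi tc_1(N)$ is a K\"ahler class \cite{TZ}. This is the class determined by $P_t$, so the flow exists on $[0,1)$. On the open orbit we have $\omega(t)=i\p\bar\p u$, where
\begin{equation}\label{flow}
\p_tu=\log\det D^2u,\qquad u(\cdot,0)=u_0 .
\end{equation}
Let $y=\nabla u$ be the moment map and let $w(y,t)$ be the Legendre transform of $u$. Put
\[
H=D^2_\xi u,\qquad W=D^2_yw=H^{-1},\qquad v=w-\sum_{\ell\in\LL}\ell\log\ell .
\]

We recall the standard boundary behaviour \cite{Abr,Gui}. In the chart of two adjacent edges, set $r_j=|\zeta_j|^2$. Since $\det H=r_1r_2\det(g_{j\bar k})$, equation \eqref{flow} shows that $\Phi=u+\sum_j(s_j|_{y=0})\log r_j$ remains a smooth function of $(r,t)$ up to $r_j=0$. We have $s_j=r_j\p_{r_j}\Phi$, so the moment image at time $t$ is $P_t$. Furthermore $\p_{r_j}\Phi>0$, the map $r\mapsto s$ has Jacobian $\det(g_{j\bar k})>0$, and $\p w/\p s_j=\log r_j=\log s_j-\log\p_{r_j}\Phi$. Hence
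\begin{equation}\label{boundary}
D^2v\ \text{ is smooth on }\ \{(y,t):y\in P_t,\ 0\le t<1\}\ \text{ and vanishes at }t=0 .
\end{equation}

Let $\Box=\p_t-g^{j\bar k}\p_j\p_{\bar k}$ be the heat operator on $N$, and write $|\p F|^2=g^{j\bar k}\p_jF\,\p_{\bar k}F=\frac12|\nabla F|^2$. Differentiating \eqref{flow} once gives $\Box y_j=0$. So if an invariant function $F$ is written in the variables $(y,t)$, then
\[
\Box F=\p_tF-H_{ab}F_{ab},\qquad |\p F|^2=H_{ab}F_aF_b ,
\]
with summation over repeated indices. In particular $\Box\ell=-1$ for $\ell\in\LL$. Differentiating \eqref{flow} twice in $\xi$, and its dual $\p_tw=\log\det W$ twice in $y$, gives
\begin{equation}\label{evol}
\Box H_{ij}=-W_{ac}W_{bd}\,u_{iab}u_{jcd},\qquad
\Box W_{ij}=-H_{ac}H_{bd}\,w_{iab}w_{jcd}.
\end{equation}
These formulas hold in any pair of dual linear coordinate systems. Since $H=W^{-1}$, for an affine function $F(y)$ and a number $\alpha>0$ we also have
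\begin{equation}\label{dual}
|\p F|^2\le1/\alpha\quad\Longleftrightarrow\quad W\ge\alpha\,dF^2 .
\end{equation}

Now put $y_3=-y_1-y_2$ and define functions $\sigma_j(y_j,t)$ by
\[
\frac1{\sigma_1}=\frac1{\tau+y_1}+\frac1{\tau+1-y_1},\qquad
\frac1{\sigma_2}=\frac1{\tau+y_2}+\frac1{\tau-y_2},\qquad
\sigma_3=\tau-y_3 .
\]
Then
\begin{equation}\label{alpha}
W=\sum_{j=1}^3\frac{dy_j^2}{\sigma_j}+D^2v=:\sum_{j=1}^3\alpha_j\,dy_j^2 .
\end{equation}
With a prime denoting $\p/\p y_j$, each $\sigma=\sigma_j$ satisfies
\begin{equation}\label{sigma}
\p_t\sigma=\sigma\sigma''-(\sigma')^2\le-\tfrac12,\qquad |\sigma'|\le1,\qquad -\tfrac12\le\sigma\sigma''\le0 .
\end{equation}
This is clear for $\sigma_3$. For $\sigma=\ell_+\ell_-/S$ with $S=\ell_++\ell_-$, it follows from $\sigma'=(\ell_--\ell_+)/S$, $\sigma''=-2/S$, and $\p_t\sigma=-(\ell_+^2+\ell_-^2)/S^2$. As \eqref{alpha} and \eqref{sigma} are symmetric in the three indices, we may permute these when proving the next four lemmas. In those proofs, extrema are taken over $N\times[0,t_1]$ for an arbitrary $t_1<1$, so that $D^2v$ is bounded.

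\begin{Lemma}\label{upper}
We have $|\p y_j|^2\le\sigma_j$ for $j=1,2,3$. In particular, for every $\ell\in\LL$ we have $|\p\ell|^2\le\ell$ and $W\ge d\ell^2/\ell$, and $\sqrt\ell$ is $1$-Lipschitz on $(N,g(t))$.
\end{Lemma}

\begin{proof}
Take $j=1$ and write $\sigma=\sigma_1$ and $A=|\p y_1|^2=H_{11}$. Since $\p A/\p\xi_a=u_{11a}$, equation \eqref{evol} and the Cauchy-Schwarz inequality give $\Box A\le-|\p A|^2/A$ wherever $A>0$.

At $t=0$ we have $A\le\sigma$ by \eqref{dual} and \eqref{alpha}. Also $A/\sigma\to1$ as $\sigma\to0$, because $|\p s_j|^2/s_j=1+r_j\p_{r_j}^2\Phi/\p_{r_j}\Phi$ in the charts above. So if the lemma fails, then $A/\sigma$ attains a maximum $\lambda>1$ at a point with $\sigma>0$ and $t>0$. There $\p A=\lambda\sigma'\p y_1$, and
\[
0\le\Box(A-\lambda\sigma)\le-\lambda^2(\sigma')^2-\lambda(\p_t\sigma-\lambda\sigma\sigma'')=(\lambda^2-\lambda)\,\p_t\sigma<0,
\]
which is absurd. The remaining assertions follow from \eqref{dual} and the fact that $\sigma_j\le\ell$ when $d\ell=\pm dy_j$.
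\end{proof}

The next lemma is special to dimension two.

\begin{Lemma}\label{sign}
We have $\alpha_j\ge0$ for $j=1,2,3$.
\end{Lemma}

\begin{proof}
Take $j=3$. In the coordinates $(y_1,y_2)$ we have $\alpha_3=W_{12}$. On the open orbit consider
\[
\phi=\frac{W_{12}}{W_{11}+W_{22}}\in\left(-\tfrac12,\tfrac12\right).
\]
This function is positive at $t=0$. By \eqref{alpha}, its numerator is bounded from below and its denominator tends to $+\infty$ at $\p P_t$. So if $\phi$ is negative somewhere, then for small $\eps>0$ the function $\phi+\eps t$ attains a negative minimum in the open orbit at a positive time. At this point $\p\phi=0$ and $\Box\phi\le-\eps$.

Write the value of $\phi$ there as $-\delta/(1+\delta^2)$ with $0<\delta<1$. In the basis $(1,\delta),(\delta,1)$ of $\IR^2$, the off-diagonal entry of $W$ is
\[
\widetilde W_{12}=(W_{11}+W_{22})\big((1+\delta^2)\phi+\delta\big).
\]
At our point, $\widetilde W_{12}$ and its spatial derivatives vanish, and $\Box\widetilde W_{12}<0$. In the new coordinates, $\widetilde H$ is therefore diagonal and $\widetilde w_{112}=\widetilde w_{122}=0$. But then \eqref{evol} gives
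\[
\Box\widetilde W_{12}=-\sum_{a,b}\widetilde H_{aa}\widetilde H_{bb}\,\widetilde w_{1ab}\widetilde w_{2ab}=0,
\]
a contradiction.
\end{proof}

We next bound $W$ from above. Call $e\in\IR^2$ an \emph{edge direction} if $(dy_1(e),dy_2(e),dy_3(e))$ is a permutation of $(1,-1,0)$. Given such an $e$, let $\LL_e$ be the set of $\ell\in\LL$ with $d\ell(e)\neq0$. It has at most four elements, and each has $d\ell(e)=\pm1$. Define $m$ and its model value $\mu$ by
\begin{equation}\label{mdef}
\frac1\mu=\sum_{\ell\in\LL_e}\frac1\ell,\qquad \frac1m=W(e,e)=\frac1\mu+\p_e^2v .
\end{equation}
Lemma~\ref{upper} gives $m\le\ell$ for $\ell\in\LL_e$. So $m$ is smooth and positive on $\{\mu>0\}$, a set that includes the open edges parallel to $e$. On this set
\begin{equation}\label{mevol}
\Box m\ge-(\p_em)^2 .
\end{equation}
By continuity it suffices to check this on the open orbit. Put $n=1/m$, and let $Z_{ab}$ be the components of $\p_eW$ in a $W$-orthonormal basis with first vector $\sqrt m\,e$. By \eqref{evol} and the symmetry of $D^3w$,
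\[
-\Box n=\sum_{a,b}Z_{ab}^2\ge2(Z_{11}^2+Z_{12}^2)-Z_{11}^2=2m|\p n|^2-m^2(\p_en)^2 .
\]
Substituting this into $\Box m=-m^2\Box n-2m^3|\p n|^2$ proves \eqref{mevol}. Note also that $\p_eF=0$ at any spatial minimum of a smooth function $F(y,t)$ on $\{\mu>0\}$, since $e$ is tangent to the edges that this set contains.

\begin{Lemma}\label{lower}
For every edge direction we have $m\ge c_0\mu$, where $c_0=1/2000$.
\end{Lemma}

\begin{proof}
We may assume that $dy_3(e)=0$, so that $1/\mu=1/\sigma_1+1/\sigma_2$ and $1/m=\alpha_1+\alpha_2$. By \eqref{mdef}, the ratio $m/\mu$ equals $1$ at $t=0$ and tends to $1$ as $\mu\to0$. If the lemma fails, then $m/\mu$ attains a minimum $c\in(0,c_0)$ at a point with $\mu>0$ and $t>0$. There $\Box(m-c\mu)\le0$ and $\p_em=c\,\p_e\mu$, so \eqref{mevol} gives
\begin{equation}\label{touch}
0\le\Box\mu+c(\p_e\mu)^2 .
\end{equation}
We may assume that $\alpha_2\ge\alpha_1$ at this point. Lemma~\ref{sign} then gives $W\ge\alpha_2\,dy_2^2\ge dy_2^2/(2m)$, that is,
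\[
|\p y_2|^2\le2c\mu .
\]

Put $S=\sigma_1+\sigma_2$, $a=\sigma_1/S$, $b=\sigma_2/S$, and $k=|\sigma_1'|\le1$. The chain rule for $\mu=\sigma_1\sigma_2/S$ gives
\[
\Box\mu=b^2\,\Box\sigma_1+a^2\,\Box\sigma_2+\frac2S\,|b\,\p\sigma_1-a\,\p\sigma_2|^2,\qquad |\p_e\mu|\le b^2k+a^2 .
\]
Now $\Box\sigma_j=\p_t\sigma_j-|\p y_j|^2\sigma_j''$ and $\mu\le\min(\sigma_1,\sigma_2)$. So \eqref{sigma} and the bounds $|\p y_1|^2\le\sigma_1$ and $|\p y_2|^2\le2c\mu$ yield
\[
\Box\sigma_1\le-k^2,\qquad \Box\sigma_2\le-\tfrac12+c,\qquad |\p\sigma_1|^2\le k^2aS,\qquad |\p\sigma_2|^2\le2caS .
\]
Therefore
\begin{align*}
\Box\mu+c(\p_e\mu)^2
&\le-b^2k^2+a^2\left(c-\tfrac12\right)+2a\big(bk+a\sqrt{2c}\big)^2+2cb^4k^2+2ca^4\\
&\le k^2b^2(2a-1+2cb^2)+a^2\left(-\tfrac12+7c+4\sqrt{2c}\right).
\end{align*}
Since $a+b=1$, we have $2a-1=a^2-b^2$, and so
\[
b^2(2a-1+2cb^2)\le b^2\left(a^2-\tfrac34b^2\right)\le\tfrac13a^4\le\tfrac13a^2 .
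\]
The right-hand side of \eqref{touch} is thus at most $a^2(-\frac16+7c+4\sqrt{2c})$. This is negative for $c<c_0$, a contradiction.
\end{proof}

To pass to holomorphic coordinates, we need the constant in this bound to approach $1$ at the edges.

\begin{Lemma}\label{edge}
Let $e$ be an edge direction, let $\ell\in\LL$ satisfy $d\ell(e)=1$, and put $\beta=c_0/100$. Then
\[
\frac m\ell\ge1-B,\qquad\text{where}\quad B=\sum_{\ell'\in\LL_e\setminus\{\ell\}}\Big(\frac{\ell}{\ell'}\Big)^{\beta}.
\]
\end{Lemma}

\begin{proof}
Put $h=m/\ell\in(0,1]$. We need only consider the set $\{B<1\}$. There $\ell<\ell'$ for each $\ell'$ in the sum, so $\mu\ge\ell/4$, and $h\ge c_0/4$ by Lemma~\ref{lower}. By \eqref{mdef},
\[
h\ge2-\frac1h=1-\sum_{\ell'}\frac\ell{\ell'}-\ell\,\p_e^2v\ge1-B-\ell\,\p_e^2v .
\]
So if $\inf(h+B)<1$, then by \eqref{boundary} the infimum is attained at a point with $\mu>0$ and $t>0$.

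At this point, Lemma~\ref{upper} and $\ell<\ell'$ show that $F=\log(\ell/\ell')$ satisfies $|\p F|\le2/\sqrt\ell$, $|\p_eF|\le2/\ell$, and $\Box F\ge-1/\ell$. Hence
\[
|\ell\,\p_eB|\le2\beta B,\qquad|\langle\p\ell,\p B\rangle|\le2\beta B,\qquad\ell\,\Box B\ge-5\beta B .
\]
On the other hand, \eqref{mevol} and $\Box\ell=-1$ give
\[
\ell\,\Box h\ge h-(h+\ell\,\p_eh)^2+2\langle\p\ell,\p h\rangle .
\]
At the minimum we have $\p h=-\p B$, $\p_eh=-\p_eB$, and $B<1-h$. Therefore
\[
0\ge\ell\,\Box(h+B)\ge h(1-h)-17\beta B\ge(1-h)(h-17\beta)>0,
\]
a contradiction.
\end{proof}

From now on, $c$ and $C$ denote positive constants that do not depend on the point or the time. We write $\asymp$ for two-sided bounds with such constants.

Fix $t\in[0,1)$ and $p\in N$. Let $s_1$ be an edge function that is smallest at $p$, and let $s_2$ be one that is smallest at $p$ among those not parallel to $s_1$. Let $(U,\zeta)$ be the chart of $(s_1,s_2)$, and set
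\[
\Omega=\left\{s_1,s_2\ge0:\ \big|\sqrt{s_j}-\sqrt{s_j(p)}\big|\le\tfrac1{20}\sqrt\tau\ \text{ for } j=1,2\right\},
\]
\[
F_j=\frac{\p w}{\p s_j}-\log s_j=\log\frac{|\zeta_j|^2}{s_j}.
\]

\begin{Lemma}\label{charts}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] Each of the other three edge functions satisfies $\ell(p)\ge\tau/2$, and $|\ell-\ell(p)|\le\ell(p)/3$ on $\Omega$.
\item[(ii)] The oscillation of $F_1$ and $F_2$ on $\Omega$ is at most $C$.
\item[(iii)] In the holomorphic coordinates $e^{-F_j(p)/2}\zeta_j$, the Euclidean ball of radius $c\sqrt\tau$ about $p$ lies in $U$, and $g(t)\asymp g_{\mathrm{Euc}}$ on this ball.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If two edges are disjoint, then the sum of their edge functions is at least $\tau$ on $P_t$. Indeed, for each of the five such pairs the sum is $2\tau$, or $2\tau+1$, or a third edge function plus $\tau$ or $\tau+1$. If $\ell$ is parallel to $s_1$, this gives $2\ell(p)\ge\ell(p)+s_1(p)\ge\tau$. Otherwise $\ell\ge s_2\ge s_1$ at $p$, and two of these three edges are disjoint, so again $2\ell(p)\ge\tau$.

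If $d\ell(e_j)\ne0$, then $s_j(p)\le\ell(p)$ by the choice of $s_j$. On $\Omega$ we then have
\[
|s_j-s_j(p)|\le\tfrac1{10}\sqrt{\tau s_j(p)}+\tfrac1{400}\tau\le\tfrac16\ell(p).
\]
This proves (i). It also shows that $\Omega\subset P_t$, that $K=y^{-1}(\Omega)$ is a compact subset of $U$, and that $s_j\le2\ell$ on $\Omega$ for all $\ell\in\LL_{e_j}$.

(ii) We work in the coordinates $(s_1,s_2)$, whose coordinate vectors are edge directions. By Lemma~\ref{lower}, $W_{jj}\le C/s_j$ on $\Omega$. Together with Lemma~\ref{upper}, this gives
\begin{equation}\label{equiv}
W\asymp\frac{ds_1^2}{s_1}+\frac{ds_2^2}{s_2}\qquad\text{on }\Omega .
\end{equation}
By (i) and Lemmas~\ref{upper} and~\ref{edge}, and by \eqref{equiv},
\[
0\le\frac{\p F_1}{\p s_1}=W_{11}\Big(1-\frac1{s_1W_{11}}\Big)\le\frac C{s_1}\Big(\frac{s_1}\tau\Big)^\beta,\qquad
\Big|\frac{\p F_1}{\p s_2}\Big|=|W_{12}|\le\frac C{\sqrt{s_1s_2}} .
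\]
In the variables $\rho_j=\sqrt{s_j/\tau}$, the set $\Omega$ is a rectangle with sides at most $1/10$, and these bounds read
\[
|\p F_1/\p\rho_1|\le C\rho_1^{2\beta-1},\qquad|\p F_1/\p\rho_2|\le C/\rho_1 .
\]
The first controls the variation of $F_1$ along each horizontal segment. The second controls it along the right-hand side of the rectangle, where $\rho_1\ge1/20$. The same argument applies to $F_2$.

(iii) By \eqref{equiv} we have $H\asymp\operatorname{diag}(s_1,s_2)$. So on $K$,
\[
g(t)\asymp\sum_js_j\frac{|d\zeta_j|^2}{|\zeta_j|^2}=\sum_je^{-F_j}|d\zeta_j|^2\asymp\sum_je^{-F_j(p)}|d\zeta_j|^2=g_{\mathrm{Euc}} .
\]
Since $\sqrt{s_j}$ is $1$-Lipschitz, a path in $K$ from $p$ to $\p K$ has $g(t)$-length at least $\sqrt\tau/20$, and hence Euclidean length at least $c\sqrt\tau$. As $K\subset U$ is compact, it contains the Euclidean ball of this radius.
\end{proof}

The next two lemmas use the interior estimates of Sherman and Weinkove \cite{SW}, in the following form. \emph{If a K\"ahler-Ricci flow on $B_r\times[0,\theta]$, with $B_r\subset\IC^n$ a ball, satisfies $\Lambda^{-1}g_{\mathrm{Euc}}\le g(t)\le\Lambda g_{\mathrm{Euc}}$, then each derivative of $g$ is bounded on $B_{r/2}\times[\theta/2,\theta]$ in terms of $n,r,\theta,\Lambda$, and its order.}

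\begin{Lemma}\label{typeI}
We have $|{\Rm}|\le C/(1-t)$ on $N\times[0,1)$.
\end{Lemma}

\begin{proof}
We show that the charts of Lemma~\ref{charts}(iii) remain uniformly Euclidean for a definite time, by a standard use of the Schwarz lemma (compare \cite{CLT}). Fix $t_0$. Rescale the flow parabolically by $(1-t_0)^{-1}$ and shift time, obtaining a flow $\tilde g(s)$, $s\in[0,1)$, with $\tilde g(0)=(1-t_0)^{-1}g(t_0)$. Every $p\in N$ is then the centre of a holomorphic coordinate ball of radius $c$, with coordinates $\zeta^p$, on which $\tilde g(0)\asymp g_{\mathrm{Euc}}$.

Choose uniform constants $0<\eps'<\eps$ and a cutoff function $\eta\ge0$ on $\IC^2$ as follows. Each chart contains the $\tilde g(0)$-ball $B(p,3\eps)$, and $\eta\circ\zeta^p$ is supported in $B(p,\eps)$ and equals $1$ on $B(p,\eps')$. For a maximal $\eps'$-separated set $\{p_k\}$, define the Hermitian metric
\[
\hat g=\sum_k(\eta\circ\zeta^{p_k})\,|d\zeta^{p_k}|^2 .
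\]
By comparing volumes, only a bounded number of terms are non-zero near any point $p$. In each of them, $\zeta^{p_k}$ is a bounded holomorphic function of $\zeta^p$ on $B(p,\eps)$. So $\hat g\asymp\tilde g(0)$, and Cauchy's estimates bound the Chern curvature of $\hat g$ by $C$.

The parabolic Schwarz lemma \cite{Yau,ST}, which is the Bochner formula for the identity map $(N,\tilde g(s))\to(N,\hat g)$, now gives
\[
\Box\tr_{\tilde g}\hat g\le C(\tr_{\tilde g}\hat g)^2 .
\]
By the maximum principle, $\tilde g(s)\ge c\hat g$ for $s\in[0,\theta]$, where $\theta\in(0,1)$ is independent of $t_0$. The minimum of the scalar curvature of $g(t)$ is non-decreasing, so the volume form of $\tilde g(s)$ is at most $C$ times that of $\tilde g(0)$. Hence $\tilde g(s)\asymp\hat g$ on $[0,\theta]$, and the interior estimates bound the curvature of $\tilde g(\theta)$. This proves the lemma at time $t_0+\theta(1-t_0)$. These times cover $[\theta,1)$, and the flow is smooth on $[0,\theta]$.
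\end{proof}

We can now take the limit. We use the following theorem of Naber \cite[Theorem 1.5]{Nab}; see also \cite[Theorem 2.6]{EMT}. \emph{If $g(t)$, $t\in[0,T)$, is a Ricci flow on a compact manifold with $|{\Rm}|\le C/(T-t)$, and $\tau_i\searrow0$, then every Cheeger-Gromov-Hamilton limit of the flows $\tau_i^{-1}g(T+\tau_is)$, based at a point independent of $i$, is the flow of a shrinking gradient soliton.}

Let $\LL_M=\{1+y_1,\ 1+y_1+y_2,\ 1+y_2,\ 1-y_2\}$, and let $P$ be the unbounded polygon on which these four functions are non-negative.

\begin{Lemma}\label{limit}
Let $q\in E$ and $\tau_i\searrow0$. A subsequence of the pointed flows $(N,\tau_i^{-1}g(1+\tau_is),q)$ converges smoothly to the flow of a complete $T^2$-invariant shrinking gradient K\"ahler-Ricci soliton on $M$ with bounded curvature.
\end{Lemma}

\begin{proof}
Choose $\gamma_i\in(\IC^*)^2$ taking the point $o=(1,1)$ to a point where $y=0$ at time $1-\tau_i$, and set
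\[
g_i(s)=\tau_i^{-1}\gamma_i^*g(1+\tau_is).
\]
For the rest of the proof, $y$ and $w$ denote the rescaled moment map and symplectic potential of $g_i(-1)$. Thus $\nabla w(0)=0$, and the moment polygon is $P\cap\{y_1\le1+\tau_i^{-1}\}$. Lemmas~\ref{upper} and~\ref{charts} are unaffected by the scaling and the pullback, and they now apply with $\tau=1$.

\begin{Claim}\label{exhaust}
For each $R\ge1$ and all large $i$, the set $\{y_1\le R\}\subset N$ lies in a compact subset of $M$ independent of $i$, and on this set $g_i(-1)$ is equivalent to a fixed metric on $M$, uniformly in $i$. Conversely, each compact subset of $M$ lies in $\{y_1\le R\}$ for some $R$ and all large $i$.
\end{Claim}

\begin{proof}
Let $y_1(p)\le R$. For large $i$, the functions $s_1,s_2$ chosen at $p$ belong to $\LL_M$, so $U\subset M$. Put $\bar v=w-\sum_{\ell\in\LL_M}\ell\log\ell$. Then
\[
\frac{\p\bar v}{\p s_j}=F_j-1-\sum_{\ell\in\LL_M\setminus\{s_1,s_2\}}d\ell(e_j)(1+\log\ell).
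\]
By Lemma~\ref{charts}(i) and (ii), $\nabla\bar v$ has bounded oscillation on $\Omega$, which contains all points of $P$ within a fixed distance of $y(p)$. The vector $\nabla\bar v(0)$ does not depend on $i$. It follows that $|\nabla\bar v|\le C_R$ on the compact convex set $P\cap\{y_1\le R\}$.

Consequently $|F_j(p)|\le C_R$, and so $|\zeta(p)|\le C_R$. By Lemma~\ref{charts}(iii), the ball of radius $c_R$ about $\zeta(p)$ lies in $\zeta(U)$, and on it $g_i(-1)$ is within a factor $C_R$ of $|d\zeta|^2$. There are only finitely many charts $U$, so the first assertion follows.

For the converse, use the coordinates $(y_1,y_2)$. The function $\log|z_1|^2=\p w/\p y_1$ is bounded on $\{y_1=1\}$ uniformly in $i$, by the bound on $\nabla\bar v$. Lemma~\ref{upper} gives $\p^2w/\p y_1^2\ge1/(1+y_1)$. Hence $|z_1|^2\ge c(1+y_1)$ wherever $y_1\ge1$. As $z_1$ is bounded on compact subsets of $M$, the claim follows.
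\end{proof}

By Claim~\ref{exhaust} and Lemma~\ref{typeI}, the metrics $g_i(s)$ are uniformly equivalent to a fixed metric on each compact subset of $M\times(-\infty,0)$. By the interior estimates, a subsequence converges locally smoothly to a $T^2$-invariant K\"ahler-Ricci flow $g_\infty(s)$ on the complex manifold $M$, with $|{\Rm}|\le C/|s|$.

Since $\sqrt{1+y_1}$ is $1$-Lipschitz, the $g_i(-1)$-ball of any fixed radius about $o$ stays in a fixed compact subset of $M$ for large $i$. So $g_\infty(-1)$ is complete, and by the curvature bound so is every $g_\infty(s)$. The points $\gamma_i^{-1}(q)$ lie in $E$ and therefore subconverge in $M$. Thus $g_\infty(s)$ is a Cheeger-Gromov-Hamilton limit of the rescaled flows based at $q$. By Naber's theorem, $g_\infty(-1)$ satisfies \eqref{soliton} for some $f$, which we may average over $T^2$.
\end{proof}

It remains to prove uniqueness. Here we use four general results.
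\begin{enumerate}
\item[(a)] On a complete shrinking gradient soliton, $f$ is proper and bounded from below \cite{CZ}.
\item[(b)] In real dimension four, such a soliton has bounded curvature if it has bounded scalar curvature \cite{MW}.
\item[(c)] On a complete shrinking gradient K\"ahler-Ricci soliton with bounded Ricci curvature, every real holomorphic vector field commuting with $X$ has the form $Y_1+JY_2$, with $Y_1,Y_2$ real holomorphic and Killing \cite[Theorem 5.1]{CDS}.
\item[(d)] A convex function $u:\IR^n\to\IR$ with $\int e^{-u}\,d\xi<\infty$ is determined, up to a translation of $\IR^n$, by the measure $(\nabla u)_*(e^{-u}d\xi)$ \cite[Theorem 2]{CEK}.
\end{enumerate}

\begin{Lemma}\label{unique}
Any two complete shrinking gradient K\"ahler-Ricci solitons on $M$ with bounded scalar curvature differ by an automorphism of $M$.
\end{Lemma}

\begin{proof}
Let $(g,X=\nabla f)$ be such a soliton, and let $\mathfrak t$ be the Lie algebra of $T^2$. Holomorphic functions on $M$ depend only on $z_1$, and $\{z_1=0\}$ is the only reducible fibre of $z_1$. So every automorphism of $M$ multiplies $z_1$ by a constant.

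\begin{Claim}
After pulling back by an automorphism, $JX\in\mathfrak t$ and $g$ is $T^2$-invariant.
\end{Claim}

\begin{proof}
The Killing field $JX$ vanishes at a minimum of $f$. So the closure of its flow is a compact torus $G$ of automorphisms, which multiplies $z_1$ by a character $\chi$. The soliton identity $|\nabla f|^2=2f-R_g+\mathrm{const}$ and (a) show that the backward flow of $X$ takes every point into a fixed compact set. If $\chi$ were trivial, then $z_1$ would be constant along this flow and hence bounded. So $\chi$ is non-trivial.

Being connected, $G$ preserves $E$ and descends to $\IC\times\IP^1$, fixing $x$. After replacing $G$ by a finite cover, this action lifts to the vector bundle $\IC\times\IC^2$ with fibre maps in $SL(2,\IC)$. Choose a basis of eigenvectors in the fibre over $0$, one of which spans the line $x$. Averaging the corresponding constant sections against their characters extends them to holomorphic eigensections. The determinant of these two sections is an entire function that is invariant under rotations and non-zero at $0$, so it is a non-zero constant. The sections thus form a global frame in which $G$ acts diagonally. The change of frame can be taken to fix $x$, so it lifts to $M$. Hence we may assume that $JX\in\mathfrak t$.

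Let $\mathfrak k$ be the space of real holomorphic Killing fields of $g$. Their flows preserve both components of the reducible fibre. So each such field vanishes at the node, and its linearization there is diagonal with imaginary eigenvalues. A Killing field is determined by its linearization at a zero, so $\dim\mathfrak k\le2$. By (b) and (c) we have $\mathfrak t+J\mathfrak t\subset\mathfrak k+J\mathfrak k$. Counting dimensions, equality holds and $\dim\mathfrak k=2$. The elements of $\mathfrak t+J\mathfrak t$ with imaginary eigenvalues at the node are exactly those of $\mathfrak t$. Therefore $\mathfrak k=\mathfrak t$.
\end{proof}

The torus now preserves $df$ and has a fixed point, so it preserves $f$. On the open orbit, let $H$ be the matrix of the K\"ahler form $\omega$ in the coordinates $\log z_j$, and put $u=f-\log\det H$. Then \eqref{soliton} says that $\omega=i\p\bar\p u$, so $H=D^2_\xi u$. In the chart at each vertex of $P$, the function $u+\log r_1+\log r_2$ is smooth. Hence $y=\nabla u$ extends to a moment map on $M$, and each $\ell\in\LL_M$ vanishes on its divisor. By strict convexity of $u$, each $\ell$ is positive on the open orbit.

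Since $JX\in\mathfrak t$, we may add a constant to $f$ so that $f=\langle b,y\rangle$ for some $b\in\IR^2$. By (a), the map $y$ is proper. So $\nabla u$ is a proper injective local diffeomorphism from $\IR^2$ to the interior of $P$, and hence is onto. By (a) again, $b_1>0$. The identity $\det D^2u=e^{f-u}$ now reads
\[
(\nabla u)_*(e^{-u}d\xi)=e^{-\langle b,y\rangle}\,dy|_P .
\]
This measure has finite mass and finite first moments, and
\[
\int_Py\,e^{-\langle b,y\rangle}\,dy=-\int_{\IR^2}\nabla(e^{-u})\,d\xi=0 .
\]
Thus $b$ is a critical point of the strictly convex function $b\mapsto\int_Pe^{-\langle b,y\rangle}dy$ on $\{b_1>0\}$, and so it is the same for all solitons. By (d), $u$ is determined up to a translation in $\xi$. Such translations are induced by elements of $(\IC^*)^2$, which act on $M$. Since $u$ and $b$ determine $g$ and $f$, the lemma follows.
\end{proof}

Lemmas~\ref{typeI}, \ref{limit}, and~\ref{unique} together prove Theorem~\ref{main}.

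\end{document}
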